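\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\epl}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wt}{\operatorname{wt}}

\title{Integer-Order R\'enyi Entropy Rates\\ and the Replica Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the R\'enyi entropy rates of orders $2,3,\ldots$ determine the Shannon entropy rate, as the replica method presumes. We work with exponentially forgetting processes, whose R\'enyi entropy rate is real analytic in the order. For a special class, which contains the Markov chains, the reversible hidden Markov processes with a positive channel and an open dense set of sources, we prove that the integer orders determine all orders. In general they do not. We construct a finite-state hidden Markov process that shares all of these rates with exponentially forgetting processes whose Shannon entropy rates fill an interval. We also show that the integer moment exponents of products of bounded positive $3\times3$ random matrices do not determine the Lyapunov exponent. The replica method can thus fail in one dimension, with bounded disorder and without a phase transition.
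\end{abstract}

\section{Introduction}

Let $Y=\{Y_n\}$ be a stationary process over a finite alphabet $\cY$. Its {\em R\'enyi entropy rate} of order $\alpha\neq1$ is
$$
H_\alpha(Y)\triangleq\lim_{n\to\infty}\frac{1}{(1-\alpha)n}\log\sum_{y_1^n}p(y_1^n)^\alpha,
$$
and $H_1(Y)=H(Y)$ denotes its Shannon entropy rate. Logarithms are natural. Wu, Li, Xu and Han~\cite{WLXH} showed that $H_\alpha(Y)$ need not tend to $H(Y)$ as $\alpha\to1$ when $Y$ is only assumed ergodic. They also gave approximation schemes for $H_\alpha$ on the class $\cE$ of uniformly bounded, exponentially forgetting processes, which is recalled in Section~\ref{special}. On $\cE$ there is no discontinuity: by a theorem of Ruelle~\cite{Ruelle}, $H_\alpha(Y)$ is real analytic in $\alpha\in\mathbb R$.

The main examples in $\cE$ are hidden Markov processes, for which $p(y_1^n)=\pi M_{y_1}\cdots M_{y_n}\mathbf 1$ with nonnegative matrices $M_y$. A tractable formula for their Shannon entropy rate has been sought since Blackwell~\cite{Blackwell}. The integer orders are much simpler. Extending the formula for Markov chains in~\cite{RAC}, Breitner and Skorski~\cite{BS} showed that
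\begin{equation}\label{tensor}
H_k(Y)=\frac{1}{1-k}\log\lambda_{\max}\Big(\sum_yM_y^{\otimes k}\Big),\qquad k=2,3,\ldots.
\end{equation}
Formula (\ref{tensor}) and analyticity suggest that $H(Y)$ can be recovered by continuation from the integers. This is the replica method, and any form of it requires a positive answer to the following question.

\begin{qu}\label{question}
Let $Y,\hat Y\in\cE$ satisfy $H_k(Y)=H_k(\hat Y)$ for all integers $k\ge2$. Must $H(Y)=H(\hat Y)$?
\end{qu}

For a fixed block length the answer is yes, by the uniqueness of the moment problem on a bounded interval. The difficulty lies in passing to the rate. Two obstructions to the replica method are familiar. The moments may grow too fast to have a unique continuation~\cite{Dotsenko}, or the limit may have a phase transition in the order. For the latter, see Ogure and Kabashima~\cite{OK} and, in the setting of R\'enyi entropies, Raj, Vijay, Jiang and Nie~\cite{RVJN}. Neither occurs in $\cE$. In one dimension the method is a standard tool for products of random matrices~\cite{CPV,Weigt}, but we know of no earlier result deciding whether its input determines its output.

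We first prove that the answer to Question~\ref{question} is yes whenever the most likely words of $Y$ form a constraint of finite type (Theorem~\ref{unique}). Nothing further is assumed about $\hat Y$, and the conclusion holds for every real order. The hypothesis is satisfied by every irreducible aperiodic reversible chain observed through a positive channel, and so by every such model with two hidden states. It also holds on an open dense set of sources. The proof rests on a sublinear bound for the number of large eigenvalues of a transfer operator of complex order.

Our main result is that the answer is no in general, even if $Y$ is a finite-state hidden Markov process. In fact, near the process that we construct, the numbers $H_1,H_2,H_3,\ldots$ can be varied independently of one another (Theorem~\ref{main}). The construction uses an infinite sequence of nearly uncoupled subsystems which dominate in turn as the order grows. A simpler construction of the same kind yields compactly supported laws on positive $3\times3$ matrices with identical integer moment exponents and arbitrarily negative Lyapunov exponents (Theorem~\ref{matrices}).

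Section~\ref{special} proves the uniqueness theorem. The hidden Markov counterexample is constructed in Section~\ref{construction}, its properties are derived in Section~\ref{properties}, and the main theorem follows in Section~\ref{independence}. Random matrices are treated in Section~\ref{random}. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

\section{Integer-Order R\'enyi Entropy Rates of a Special Class of Processes}\label{special}

Following~\cite{WLXH}, let $\cE$ consist of the stationary finite-alphabet processes with the following properties:
\begin{enumerate}
\item[$(i)$] {\em uniform boundedness}: the probabilities $p(y_n|y_1^{n-1})$ are bounded away from $0$;
\item[$(ii)$] {\em exponential forgetting}: for some $\theta<1$, two pasts that agree in their $n$ most recent symbols give conditional probabilities differing by $O(\theta^n)$.
\end{enumerate}

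We use the language of Gibbs measures. Let $\Sigma=\cY^{\{0,1,\ldots\}}$, with shift $\sigma$, and let two sequences be at distance $\theta^n$ if they first differ at index $n$. Let $C^\theta(\Sigma)$ be the space of Lipschitz functions, with Lipschitz constant $|g|_\theta$ and norm $\|g\|_\infty+|g|_\theta$. A {\em potential} is a real $\phi\in C^\theta(\Sigma)$, for some $\theta$. Put $S_n\phi=\sum_{i<n}\phi\circ\sigma^i$ and
$$
P(t)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\sup_xe^{tS_n\phi(wx)},\qquad L_tg(x)=\sum_{a\in\cY}e^{t\phi(ax)}g(ax).
$$
The following facts are standard~\cite{PP,Ruelle}.
\begin{itemize}
\item $P$ is convex and real analytic. For real $t$, $e^{P(t)}$ is a simple isolated eigenvalue of $L_t$.
\item For real $t$, the potential $t\phi$ has a unique equilibrium state. Its entropy is $P(t)-tP'(t)$, and it gives a word $w$ of length $n$ a probability within constant factors of $e^{tS_n\phi(wx)-nP(t)}$. Its conditional probability of $x_0$ given $x_1,x_2,\ldots$ is positive and Lipschitz.
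\item For complex $t$, the spectral radius of $L_t$ is at most $e^{P(\re t)}$ and its essential spectral radius is at most $\theta e^{P(\re t)}$. This also holds on an irreducible shift of finite type.
\end{itemize}
We read processes backwards in time, which affects neither their entropy rates nor the hidden Markov property. The members of $\cE$ are then exactly the equilibrium states of potentials, since one can take $\phi(x)=\log p(x_0|x_1,x_2,\ldots)$. If $Y$ is the equilibrium state of $\phi$, then
\begin{equation}\label{dictionary}
(1-\alpha)H_\alpha(Y)=P(\alpha)-\alpha P(1),\qquad H(Y)=P(1)-P'(1).
\end{equation}

We also need the usual subaction of ergodic optimization. If $\psi$ is a potential with $\sup_{n,x}S_n\psi(x)<\infty$, then $V(x)=\sup_wS_{|w|}\psi(wx)$ belongs to $C^\theta(\Sigma)$, and
\begin{equation}\label{subaction}
\psi+V-V\circ\sigma\le0.
\end{equation}
Adding $V-V\circ\sigma$ does not change $P$. One can always take $\psi=\phi-\lim_{t\to\infty}P(t)/t$, whose sums over periodic orbits are nonpositive.

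\begin{de}\label{finitetype}
A process $Y\in\cE$ has {\em ground states of finite type} if there are $m\ge2$, a set $\cF\subset\cY^m$ of forbidden words, and constants $\beta$ and $c,C>0$ with the following properties. Let $N(w)$ count the occurrences of forbidden words in $w$, and call $w$ {\em allowed} if $N(w)=0$. Then there are arbitrarily long allowed words, and
\begin{align*}
\log p(w)&\le-\beta|w|-cN(w)+C&&\text{for all }w,\\
\log p(w)&\ge-\beta|w|-C&&\text{for allowed }w.
\end{align*}
\end{de}

\begin{example}
Every finite-order Markov chain in $\cE$ has this property. Indeed, for $\psi=\phi-\lim P(t)/t$, the left side of (\ref{subaction}) depends on finitely many coordinates, and we forbid the words on which it is negative.
\end{example}

\begin{example}\label{reversible}
Observe an irreducible, aperiodic and reversible Markov chain through a strictly positive memoryless channel. The output lies in $\cE$ \cite[Example~2.1]{WLXH}, and we claim that it has ground states of finite type.

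Let $S$ be the symmetric matrix diagonally conjugate to the transition matrix. Let $D_a$ be the diagonal matrix of the probabilities of emitting $a$, and put $B_{ab}=D_a^{1/2}SD_b^{1/2}$. Then $p(y_1^n)$ is within constant factors of the Euclidean operator norm $\|B_{y_1y_2}\cdots B_{y_{n-1}y_n}\|$. Set
$$
e^{-\beta}=\max_{a,b}\|B_{ab}\|,\qquad\cF=\{abd:\|B_{ab}B_{bd}\|<e^{-2\beta}\}.
$$
The upper bound follows by grouping at least $N(w)/2$ disjoint pairs of factors. Each $B_{ab}^TB_{ab}$ is primitive, so the largest singular value of $B_{ab}$ is simple. Along an allowed word the top singular vectors of consecutive factors therefore match, and the norms multiply. Finally, $B_{ba}=B_{ab}^T$, so $abab\cdots$ is allowed when $\|B_{ab}\|$ is maximal.
\end{example}

\begin{example}
For each $\theta$, the property holds on an open dense set of potentials. By Contreras' theorem~\cite{Contreras}, a dense set of $\phi$ attain their maximal ergodic average on a periodic orbit. Take $m$ larger than twice the period, and forbid the $m$-words that do not occur in the orbit. Then $\phi-c1_\cF$ satisfies Definition~\ref{finitetype} for every $c>0$, where $1_\cF(x)$ indicates that $x$ begins with a forbidden word. The property survives the addition of a small potential $\chi$, because $|S_{|w|}\chi(wx)-|w|\bar\chi|\le C\|\chi\|(N(w)+1)$, where $\bar\chi$ is the average of $\chi$ over the orbit.
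\end{example}

\subsection{Eigenvalues of $L_t$}

Eigenvalues are counted with algebraic multiplicity. The first lemma needs no assumption on ground states. It is analogous to the improved fractal Weyl bounds of Naud~\cite{Naud} and Dyatlov~\cite{Dyatlov}, and it likewise comes from a determinant estimate at a time logarithmic in $|t|$.

\begin{lem}\label{count}
Let $\phi\le0$ belong to $C^\theta(\Sigma)$, let $t_*>0$, and put $\delta=\frac18\log(1/\theta)$. For $\re t\ge t_*$, the operator $L_t$ has at most $C(1+|t|)^{1/2}$ eigenvalues of modulus at least $e^{P(t_*)-\delta}$.
\end{lem}

\begin{proof}
Put $\tau=1+|t|$ and use the submultiplicative norm $\|g\|_\infty+|g|_\theta/\tau$. For $|w|=n$, let $e_w(x)=e^{tS_n\phi(wx)}$ and fix a point $x_w$ beginning with $w$. Since $\phi\le0$, we have $\|e_w\|\le C\sup_xe^{t_*S_n\phi(wx)}$, and so $\sum_w\|e_w\|\le Ce^{nP(t_*)}$. Write
$$
L_t^ng=\sum_wg(x_w)e_w+Qg,\qquad Qg(x)=\sum_we_w(x)\big(g(wx)-g(x_w)\big).
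$$
Then $\|Q\|\le C_0\tau\theta^ne^{nP(t_*)}$. Take the least $n\ge1$ with $C_0\tau\theta^{n/2}\le1/4$, and put $r=e^{-n(P(t_*)-\delta)}$. For $|z|\le2r$ we have $\|zQ\|\le1/2$. In this disc the reciprocals of the eigenvalues of $L_t^n$ are, with multiplicity, the zeros of
$$
d(z)=\det\Big(I-\big[z\,((I-zQ)^{-1}e_{w'})(x_w)\big]_{w,w'}\Big).
$$
The entries of column $w'$ are bounded by $c_{w'}=4r\|e_{w'}\|$, and $\Gamma\triangleq\sum_wc_w\le Ce^{n\delta}$. Expanding in principal minors and using Hadamard's inequality, we get
$$
|d(z)|\le\sum_{j\ge0}\frac{j^{j/2}\Gamma^j}{j!}\le\sum_{j\ge0}\frac{(\sqrt e\,\Gamma)^j}{\sqrt{j!}}\le\sqrt2\,e^{e\Gamma^2}.
$$
Since $d(0)=1$, Jensen's formula bounds the number of zeros in $|z|\le r$ by $Ce^{2n\delta}=C\theta^{-n/4}\le C\tau^{1/2}$.
\end{proof}

\begin{lem}\label{circle}
Suppose that $Y$ has ground states of finite type. Then $Y$ is the equilibrium state of a potential $\phi\le0$ for which $P(t)=(1-t)H_t(Y)+\beta t$ decreases to a finite limit $h$. For every sufficiently small $\epl>0$, the operator $L_t$ has no spectrum on the circle $|\lambda|=e^{h-\epl}$ whenever $\re t>0$ and $(1+|t|)^3e^{-c\re t}$ is small enough.
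\end{lem}

\begin{proof}
Regard the allowed $m$-words as the edges of a graph on the $(m-1)$-words, and forbid also the edges that lie on no cycle. A path uses each of these at most once, so Definition~\ref{finitetype} still holds with new constants. The set $X$ of allowed sequences is now a finite disjoint union of irreducible shifts of finite type, and every allowed word of length at least $m$ begins a point of $X$. Let $h$ be the topological entropy of $X$. There are at most $Ce^{nh}$ allowed words of length $n$.

Apply (\ref{subaction}) to $\log p(x_0|x_1,\ldots)+\beta+c1_\cF$. This gives a potential $\phi\le-c1_\cF$ with the stated $P$. The lower bound in Definition~\ref{finitetype} forces $\phi=0$ on the periodic points of $X$, and hence on $X$. Thus $P\ge h$. By submultiplicativity, $\lim_{t\to\infty}P(t)\le n^{-1}\log(Ce^{nh})$ for every $n$, so the limit is $h$.

Let $\tilde L_t$ be obtained from $L_t$ by deleting the terms with $1_\cF(ax)=1$. Then
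$$
\|\tilde L_t\|\le C(1+|t|),\qquad\|L_t-\tilde L_t\|\le C(1+|t|)e^{-c\re t}.
$$
Moreover, $(\tilde L_tg)|_X=L_X(g|_X)$, where $L_X$ is the transfer operator of the zero potential on $X$. In particular, $\tilde L_t$ preserves $\mathcal I=\{g:g|_X=0\}$. Every point $wx$ occurring in $\tilde L_t^ng(x)$ lies within $\theta^n$ of $X$, so $|g(wx)|\le\theta^n|g|_\theta$ for $g\in\mathcal I$. Estimating the supremum and the Lipschitz constant term by term gives
\begin{equation}\label{ideal}
\|\tilde L_t^n|_{\mathcal I}\|\le C(1+|t|)(\theta e^h)^n.
\end{equation}

For all small $\epl>0$, the circle $|\lambda|=e^{h-\epl}$ has radius greater than $\theta e^h$ and misses the spectrum of $L_X$. Given $g$, let $g_1$ be a Lipschitz extension of $(\lambda-L_X)^{-1}(g|_X)$ with $\|g_1\|\le C\|g\|$. Then $g-(\lambda-\tilde L_t)g_1$ lies in $\mathcal I$, where $\lambda-\tilde L_t$ can be inverted by (\ref{ideal}). The same two steps show injectivity. Hence $\|(\lambda-\tilde L_t)^{-1}\|\le C(1+|t|)^2$ on the circle, and a Neumann series inverts $\lambda-L_t$.
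\end{proof}

\subsection{Determination of $H_\alpha(Y)$}

\begin{thm}\label{unique}
Let $Y\in\cE$ have ground states of finite type, and let $\hat Y\in\cE$ be arbitrary, over any finite alphabet. Suppose that $H_{\alpha_k}(Y)=H_{\alpha_k}(\hat Y)$ for distinct positive orders $\alpha_k\to\infty$ with $\sum_k1/\alpha_k=\infty$, for instance for all large integers. Then $H_\alpha(Y)=H_\alpha(\hat Y)$ for every real $\alpha$. In particular, $H(Y)=H(\hat Y)$.
\end{thm}

\begin{proof}
Take $\phi$, $P$ and $h$ from Lemma~\ref{circle}. Choose a potential $\hat\phi$ for $\hat Y$ with $\hat P(t)=(1-t)H_t(\hat Y)+\beta t$, and a value of $\theta$ that suits both potentials. Since $\hat P(\alpha_k)\to h$, we may assume by (\ref{subaction}) that $\hat\phi\le0$. Then $\hat P$ also decreases to $h$. Suppose, for a contradiction, that $P\not\equiv\hat P$.

Fix a small $\epl\le\delta/3$, and put $t(\zeta)=t_*+\zeta+\sqrt\zeta$ for $\re\zeta>0$. Note that $\re t(\zeta)\ge t_*+\sqrt{|\zeta|/2}$. If $t_*$ is large, then $P(t_*),\hat P(t_*)\le h+\epl$, and Lemma~\ref{circle} applies at every $t(\zeta)$. The number of eigenvalues $\lambda_i$ of $L_{t(\zeta)}$ outside the circle is then finite and independent of $\zeta$.

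Choose $e^{-\epl}<r_1<r_2<1$. For large $A$, the function $\psi_0(z)=\log|z-1|+A\log(|z|/r_1)$ is negative on $|z|\le e^{-\epl}$ and positive on $|z|=r_2$. Let $\psi=\max(\psi_0,0)$ on $|z|\le r_2$ and $\psi=\psi_0$ elsewhere. Then $\psi$ is subharmonic on $\mathbb C$, vanishes on $|z|\le e^{-\epl}$, and has a logarithmic pole at $1$.

Consider the ratios $\hat\lambda_j/\lambda_i$ of modulus greater than $e^{-\epl}$, where $\hat\lambda_j$ runs over the eigenvalues of $\hat L_{t(\zeta)}$. They involve only $|\hat\lambda_j|>e^{h-2\epl}$, which is outside the essential spectrum. Locally in $\zeta$, Riesz projections reduce the two operators to holomorphic matrices $M$ and $\hat M$, and the ratios are the eigenvalues of $\hat M\otimes M^{-1}$ of modulus greater than $e^{-\epl}$. The multiplicity of the ratio $1$ therefore equals a constant $\mu$ outside a discrete set, and is at least $\mu$ everywhere. Discard $\mu$ copies of $1$, and let
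$$
U(\zeta)=\sum\psi(\hat\lambda_j/\lambda_i)
$$
be the sum over the remaining ratios. Then $U\not\equiv-\infty$. The function $U$ is continuous with values in $[-\infty,\infty)$. It is subharmonic away from the discrete set of branch points, and hence everywhere. The ratios are bounded by $e^{2\epl}$, so Lemma~\ref{count} gives $U(\zeta)\le C(1+|\zeta|)^{1/2}$. Consequently $U_1=U-C'\re\sqrt{1+\zeta}$ is subharmonic and nonpositive for some $C'$.

For large $k$, write $\alpha_k=t(\zeta_k)$ with $0<\zeta_k<\alpha_k$. Near $\zeta_k$, one of the ratios is the holomorphic continuation of $e^{\hat P-P}$. It equals $1$ at $\zeta_k$. By real analyticity it is not identically $1$, so it has not been discarded. Thus $U_1(\zeta)\le\log|\zeta-\zeta_k|+O(1)$ near $\zeta_k$, and the maximum principle gives
$$
U_1(\zeta)\le\sum_k\log\left|\frac{\zeta-\zeta_k}{\zeta+\zeta_k}\right|.
$$
As in the theorems of M\"untz and Carlson, the right side is identically $-\infty$, because $\zeta_k\to\infty$ and $\sum1/\zeta_k=\infty$. This contradiction proves $P\equiv\hat P$, and (\ref{dictionary}) completes the proof.
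\end{proof}

\section{General Hidden Markov Processes: A Negative Answer to Question~\ref{question}}

In this section the ground states are no longer of finite type. The process contains subsystems indexed by $n$, with entropy and energy decreasing in $n$, and each subsystem dominates over a range of orders whose endpoints have bounded ratio. Infinite sequences of competing subsystems were used by Chazottes and Hochman~\cite{CH} to prevent the convergence of Gibbs measures at zero temperature. We use them to build perturbations that act at one integer order and are negligible at all the others.

Exact equalities will come from the Poincar\'e--Miranda theorem, in the following form.

\begin{lem}\label{miranda}
Let $I$ be countable, and let $F_i$, $i\in I$, be real functions on $[-1,1]^I$ that are continuous in the product topology. If $y_iF_i(y)\ge0$ whenever $y_i=\pm1$, then the $F_i$ have a common zero.
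\end{lem}

\begin{proof}
Send each coordinate $y_i$ to the point of $[-1,1]$ nearest to $y_i-F_i(y)$. This map has a fixed point by the Schauder--Tychonoff theorem, and every fixed point is a common zero.
\end{proof}

\subsection{Construction of the Counterexample}\label{construction}

Let $\cY=\{0,1,*\}\times\{0,1\}$, and write its letters as $(\omega,\xi)$. Put $R=2^{20}$, and let $K$ be a large integer. Let $\cB$ be the set of holomorphic functions $f(u,t)$ on $\{|u|<4/3\}\times\{\re t>0\}$ that satisfy $|f|\le1$ and are real at real points. We define a potential $\phi_f$ for each $f\in\cB$.
\medskip

\textbf{Step 1: densities.} Expand $f=\sum_{b\ge0}f^{(b)}(t)u^b$, so that $|f^{(b)}|\le(3/4)^b$. Laplace inversion gives real continuous functions $\gamma_b$, depending linearly on $f$, such that
$$
\frac{f^{(b)}(t)}{(1+t)^2}=\int_0^\infty e^{-tx}\gamma_b(x)\,dx,\qquad|\gamma_b|\le\tfrac12(3/4)^b\sup|f|.
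$$
The probability density $\rho(x)=e^{3-x/K}/((e^2-1)K)$ on $[K,3K]$ is at least $1/(7K)$. Define probability densities $\rho_b\ge1/(14K)$ on the same interval by setting, for $0\le x<K$,
$$
\rho_b(K+x)=\rho(K+x)+\frac{\gamma_b(x)}{7K},\qquad\rho_b(2K+x)=\rho(2K+x)-\frac{\gamma_b(x)}{7K}.
$$
Let $q_b$ and $q_\infty$ be the quantile functions of $\rho_b$ and $\rho$. They are increasing and $14K$-Lipschitz, and $|q_b-q_\infty|\le CK(3/4)^b$. Explicitly,
\begin{equation}\label{quantile}
e^{-q_\infty(U)}=e^{-K}\big(1-(1-e^{-2})U\big)^K.
\end{equation}

\textbf{Step 2: weights.} A {\em block} is a word $1^i0^j$ with $i,j\ge1$, so there are $n-1$ blocks of length $n$. A {\em segment} is a word $w=(\omega_i,\xi_i)_{0\le i<m}$ whose only star is $\omega_0$. Its first track has a unique decomposition $*\,0^bB_1\cdots B_l1^a$, where $a,b,l\ge0$ and the $B_i$ are blocks. Let $n_i$ be the length of $B_i$, and put $n_0=n_{l+1}=\infty$. Define
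$$
W(n,n')=1-(2^{-n}-2^{-n'})^2,\qquad U=\sum_{i<m}\xi_i2^{-i-1},
$$
$$
\wt_f(w)=e^{-q_b(U)}\prod_{i=1}^l(1-R^{-n_i})\prod_{i=0}^lW(n_i,n_{i+1}).
$$

\textbf{Step 3: the potential.} Put
$$
J(n,n')=\log\frac{W(n,n')}{W(n,\infty)W(\infty,n')}=O(2^{-n-n'}).
$$
In an infinite sequence, a block counts as such only if it is preceded by a symbol other than $1$ and followed by a symbol other than $0$. Let $\phi_f(x)$ be the sum of the following terms, each taken to be zero when its condition fails.
\begin{itemize}
\item If $\omega_0=*$, take $-q_b(U)$, where $b$ and $U$ are read from the possibly infinite segment starting at $0$.
\item If a block of length $n$ starts at position $1$, take $\log(1-R^{-n})+2\log(1-4^{-n})+J(n,n')$. Here $n'$ is the length of the block immediately following it, or $\infty$ if there is none.
\end{itemize}
The bounds on $q_b$ and $J$ show that $\phi_f\in C^{3/4}(\Sigma)$. The sum of $\phi_f$ along a segment $w$ that is followed by a star equals $\log\wt_f(w)$.
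\medskip

We write $P_f$ for the pressure function of $\phi_f$. Our processes will be the equilibrium states of $k_0\phi_f$ for a large integer $k_0$, and the hidden Markov process will correspond to $f=0$.

\subsection{Properties of $P_f$}\label{properties}

From now on, constants do not depend on $K$ or $f$. For $0<u<1$, $t\ge1$ and $n,n'\ge2$, put
$$
a_n=(n-1)u^n(1-R^{-n})^t,\qquad z_n=(1-4^{-n})^t,
$$
$$
v_n=\sqrt{a_n}\,z_n,\qquad T_{nn'}=\sqrt{a_na_{n'}}\,W(n,n')^t.
$$
The matrix $T$ is a symmetric trace class operator on $\ell^2$ with positive entries. For fixed $t$, its norm is comparable to $\sum a_n$ and increases from $0$ to $\infty$ with $u$. Define $u_c(t)<1$ by $\|T\|=1$. For $u<u_c$, the generating function of the weighted strings of blocks is
$$
Z(u,t)=1+v^T(I-T)^{-1}v,
$$
and $Z\to\infty$ as $u\uparrow u_c$.

Let $\Phi_f(u,t)=\sum_w\wt_f(w)^t(u/2)^{|w|}$, the sum being over all segments. The average of $e^{-tq_b(U)}$ over the second track of a segment of length $m$ is a Riemann sum for $\hat\rho_b(t)=\int e^{-tx}\rho_b(x)\,dx$. By monotonicity, its error is at most $2^{-m}e^{-Kt}$. Hence
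\begin{equation}\label{renewal}
\Phi_f=A_fZ+\Xi_f,\qquad A_f=\frac u{1-u}\sum_{b\ge0}u^b\hat\rho_b(t),
\end{equation}
where
$$
|\Xi_f|\le e^{-Kt}\frac{u/2}{(1-u/2)^2}Z(u/2,t)\le5e^{-Kt}.
$$
In the last step we used that $\|T\|\le1/4$ and $\|v\|\le1$ at $u/2$.

There is thus a unique $u_f(t)<u_c(t)$ with $\Phi_f(u_f(t),t)=1$. Every word beginning with a star is a concatenation of segments, and such words have generating function $1/(1-\Phi_f)$. It follows that
\begin{equation}\label{root}
u_f(t)=2e^{-P_f(t)}.
\end{equation}

\begin{lem}\label{hmm}
For all positive integers $K$ and $k_0$, the equilibrium state of $k_0\phi_0$ is a function of an irreducible aperiodic finite-state Markov chain.
\end{lem}

\begin{proof}
Call a function of a segment $w$ {\em finite-state} if it is the total weight of the paths labelled $w$ from a source to a sink in a finite graph with nonnegative edge weights. Products of finite-state functions are finite-state, by taking product graphs.

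The function $1-(1-e^{-2})U$ is finite-state. Indeed, it is the expectation of $1-(1-e^{-2})\xi_I1_{\{I<m\}}$, where $I=i$ with probability $2^{-i-1}$. Next, attach to the $i$-th block independent bits $\beta^i_1,\ldots,\beta^i_4$ of mean $2^{-n_i}$ and $\beta^i_5$ of mean $R^{-n_i}$. Each bit records whether a suitable coin, tossed once per letter, always shows heads. Let the bits be $0$ for $i=0$ and $i=l+1$. The product of the block factors of $\wt_0$ is the expectation of
$$
\prod_{i=1}^l(1-\beta^i_5)\prod_{i=0}^l\Big(1-(\beta^i_1-\beta^{i+1}_3)(\beta^i_2-\beta^{i+1}_4)\Big).
$$
These factors are nonnegative and can be evaluated with bounded memory. In view of (\ref{quantile}), $\wt_0^{k_0}$ is finite-state.

In its graph, delete the vertices that lie on no path from the source to the sink, identify the source with the sink, and multiply all weights by $e^{-P_0(k_0)}$. By (\ref{root}), the first-return loops have total weight $1$, so the resulting irreducible matrix has spectral radius $1$. Normalizing by its Perron vector gives a Markov chain on the edges. It is aperiodic because there are segments of length $1$. Its labels form a concatenation of independent segments with probabilities $\wt_0(w)^{k_0}e^{-|w|P_0(k_0)}$. By Abramov's formula, this process has entropy rate $P_0(k_0)-k_0\mathbb E\phi_0$, so it is the equilibrium state.
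\end{proof}

We next compare the subsystems. Write $u=e^{-s}$ and $a_n=e^{n(\ell_n(t)-s)}$, where
$$
\ell_n(t)=\frac{\log(n-1)+t\log(1-R^{-n})}{n}.
$$
For large $n$ we have
\begin{equation}\label{lines}
\ell_n(t)-\ell_{n+1}(t)=\delta_n\Big(1-\frac t{t_n}\Big),\qquad\delta_n\sim\frac{\log n}{n^2},\qquad t_n\sim\frac{R^{n+1}\log n}{(R-1)n}.
\end{equation}
Suppose that $u<u_c(t)$. Then $a_n=T_{nn}<1$, that is, $s>\ell_n(t)$ for all $n$. For large $j$ this gives
\begin{equation}\label{slower}
s>\ell_j(t_j)\ge0.9\,\frac{\log j}{j}\qquad\text{if }t\le t_j.
\end{equation}
In particular, for large $t$,
\begin{equation}\label{polylog}
s\ge\frac1{\log t},\qquad\sum_nna_n+\sum_{n,n'}T_{nn'}\le C\log^3t.
\end{equation}
The double sum bounds the trace norm of every principal submatrix of $T$.

We call a pair $(u,t)$ {\em critical} if $1-e^{-t}\le\|T\|<1$. The next lemma says that, to first order, $P_f-P_0$ is a positive multiple of the value of $f$ at a critical pair.

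\begin{lem}\label{linear}
If $t$ and $K$ exceed suitable absolute constants, then for every $f\in\cB$ the pair $(u_f(t),t)$ is critical, and
$$
P_f(t)-P_0(t)=\frac{\kappa f(u_f(t),t)+O(e^{-Kt})}{M}
$$
for some $\kappa\in[t^{-2},1]$ and $M\in[e^{0.99Kt},e^{1.01Kt}]$.
\end{lem}

\begin{proof}
The Laplace transform $\hat\rho(t)$ is comparable to $e^{-Kt}/(Kt)$, and $A_0=u\hat\rho(t)/(1-u)^2$. By Step~1,
$$
\sum_bu^b\big(\hat\rho_b(t)-\hat\rho(t)\big)=\frac{e^{-Kt}}{7K}\left(\frac{f(u,t)}{(1+t)^2}+O\Big(\frac{e^{-Kt}}t\Big)\right).
$$
Thus $A_f/A_0=1+\kappa f+O(e^{-Kt})$, with $\kappa$ comparable to $(1-u)/t$. By (\ref{polylog}), $t^{-2}\le\kappa\le1/4$. Let $\Psi=1/(A_0Z)$, which is increasing in $s$. Then (\ref{renewal}) gives
$$
\Psi(u_f(t),t)=1+\kappa f(u_f(t),t)+O(e^{-Kt}).
$$
This holds for $f=0$ as well. By (\ref{root}) and the mean value theorem, it suffices to show that wherever $1/2\le\Psi\le2$, the pair $(u,t)$ is critical and $\partial_s\Psi\in[e^{0.99Kt},e^{1.01Kt}]$.

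By (\ref{polylog}) we have $A_0\le e^{-Kt}$, so $Z\ge e^{Kt}/2$. Hence $1-\|T\|\le\|v\|^2/(Z-1)\le e^{-t}$, and the pair is critical. Since $\|T\|\le\sum a_n\le u^2/(1-u)^2$, it follows that $u\ge0.4$, and so $Z\le CKte^{Kt}$.

Put $g=(I-T)^{-1}v$. Differentiation gives
$$
\partial_s\log\Psi=\frac{1+u}{1-u}+\frac1Z\sum_nng_n^2.
$$
From $g=v+Tg$ and $z_n\ge e^{-t}$ we get $0\le g_n\le\sqrt{a_n}\,e^tZ$. Together with the Cauchy--Schwarz inequality, this yields
$$
\frac{(Z-1)^2}{\|v\|^2}\le\sum_nng_n^2\le e^{2t}Z^2\sum_nna_n.
$$
The bounds on $\partial_s\Psi$ now follow from (\ref{polylog}) and the bounds on $Z$.
\end{proof}

To control the Shannon entropy rate, we also need a bound on a second derivative.

\begin{lem}\label{second}
Fix $k_0\ge1$. There is a constant $C(k_0)$ such that, for all large $K$ and all $f\in\cB$,
$$
|P_f''(t)-P_0''(t)|\le C(k_0)K^3e^{-Kk_0}\qquad\text{if }|t-k_0|\le1/(2K).
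$$
\end{lem}

\begin{proof}
The operator $T$ and the vector $v$ are holomorphic near $(u_c(k_0),k_0)$. At that point $1$ is a simple eigenvalue of $T$, with a positive eigenvector and a positive derivative in $u$. Hence $u_c(t)$ extends holomorphically, and $1/Z$ extends as $u_c(t)-u$ times a nonvanishing holomorphic function. The neighbourhood involved does not depend on $K$ or $f$.

On its part where $|t-k_0|\le1/K$, both $A_f$ and $\Xi_f$ are holomorphic and $O(Ke^{-Kk_0})$. For $\Xi_f$, this is because the error of each Riemann sum is at most $14K|t|2^{-m}e^{-K\re t}$. By Rouch\'e's theorem, the equation $1/Z=A_f/(1-\Xi_f)$ has a unique solution near $u_c(t)$. It is holomorphic in $t$ and equals $u_c(t)+O(Ke^{-Kk_0})$. For real $t$ it is real and smaller than $u_c(t)$, so it is $u_f(t)$. Thus $P_f-P_0=\log(u_0/u_f)$ is holomorphic and $O(Ke^{-Kk_0})$ on $|t-k_0|\le1/K$, and Cauchy's estimate applies.
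\end{proof}

The following proposition is the key step. It provides a bounded holomorphic function which, at critical pairs, is only subexponentially small on one range of orders and is exponentially small at all much larger orders.

\begin{pr}\label{selector}
For every large $j$ there is $G_j\in\cB$, independent of $K$, such that at every critical pair $(u,t)$,
\begin{enumerate}
\item[(A)] $G_j(u,t)\ge\exp(-t^{2/3})$ if $t_{j-2}\le t\le t_{j-1}$;
\item[(B)] $0\le G_j(u,t)\le e^{-t}$ if $t\ge t_{j+1}$.
\end{enumerate}
\end{pr}

\begin{proof}
Let $T_j$ be the principal submatrix of $T$ with indices greater than $j$, and put
$$
D_j(u,t)=(1-u)^2\det(I-T_j).
$$

{\em Holomorphic extension.} The matrix $T_j$ has the same principal minors as $\mu z^T+\Delta$, where $\mu_n=a_nz_n$ and $\Delta_{nn'}=a_n(W(n,n')^t-z_nz_{n'})$, with $n,n'>j$. Apply the determinant formula for a rank one perturbation to finite sections, and use $(I-\Delta)^{-1}=I+(I-\Delta)^{-1}\Delta$. In the limit we obtain
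\begin{equation}\label{det}
\det(I-T_j)=\det(I-\Delta-\Delta\mu z^T)-(z^T\mu)\det(I-\Delta).
\end{equation}
Now let $|u|<4/3$ and $\re t>0$. The bound on $J$ gives $|\Delta_{nn'}|\le C|t|n(2/3)^n2^{-n'}$. The entries in row $n$ of $\Delta$ and of $\Delta+\Delta\mu z^T$ are therefore bounded by $c_n=C|t|n(2/3)^n$. A principal minor with index set $I$ is at most $|I|!\prod_{n\in I}c_n\le\prod_{n\in I}nc_n$ in modulus. Both determinants on the right of (\ref{det}) are thus holomorphic and bounded by
$$
\prod_n(1+nc_n)\le\exp\big(C\log^2(2+|t|)\big).
$$
Also,
$$
z^T\mu=\frac{ju^{j+1}-(j-1)u^{j+2}}{(1-u)^2}+\sum_{n>j}(n-1)u^n\big((1-R^{-n})^tz_n^2-1\big),
$$
where the last sum is holomorphic and $O(|t|)$. Hence $D_j$ extends holomorphically, with $|D_j|\le\exp(Cj+C\log^2(2+|t|))$. Since $\re\sqrt t\ge\sqrt{|t|/2}$, there is a constant $C_1>0$ such that
$$
G_j\triangleq\big(e^{-C_1j-\sqrt t}\,D_j\big)^{4^{j+1}}\in\cB.
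$$

{\em Decoupling.} Let $(u,t)$ be critical. If $n\ne n'$ and $\min(n,n')\le N$, then $W(n,n')^t\le\exp(-t4^{-N-1})$. By (\ref{polylog}), deleting all such entries changes $T$ or $T_j$ in norm by at most
$$
\eta_N=C\log^3t\,\exp(-t4^{-N-1}).
$$

{\em Proof of (A).} Here $t=2^{20j+o(j)}$. For $n>j$, (\ref{lines}) gives $s-\ell_n>\ell_j-\ell_n\ge\delta_j/2$, so $a_n\le e^{-\delta_j}$. By (\ref{slower}), $\|T_{5j}\|\le\sum_{n>5j}nj^{-0.9n/j}$, which tends to $0$. Decoupling with $N=5j$ yields
$$
\|T_j\|\le e^{-\delta_j}+\eta_{5j}\le1-\delta_j/2.
$$
The trace norm bound then gives
$$
\det(I-T_j)\ge\exp(-C\delta_j^{-1}\log^3t)\ge\exp(-C\log^5t).
$$
Since $1-u\ge c/\log t$ and $4^{j+1}=t^{0.1+o(1)}$, we obtain $G_j\ge\exp(-t^{0.6+o(1)})$.

{\em Proof of (B).} Now $a_n\le e^{-\delta_j}$ for all $n\le j$. For large $n$ this follows from $s-\ell_n>\ell_{j+1}-\ell_n\ge\delta_j$, and for the finitely many other $n$ it follows from $a_n\le Ce^{-ct}$. Decoupling with $N=j$ gives
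$$
1-e^{-t}\le\|T\|\le\max(e^{-\delta_j},\|T_j\|)+\eta_j.
$$
As $t4^{-j}\ge t^{0.8}$, we have $e^{-t}+\eta_j=o(\delta_j)$. The maximum is therefore $\|T_j\|$, which is an eigenvalue of $T_j$. Separating its factor in the determinant, we find
$$
0<\det(I-T_j)\le(e^{-t}+\eta_j)\exp(C\log^3t)\le\exp\big(\sqrt t-t4^{-j-1}\big).
$$
This proves (B).
\end{proof}

\subsection{Independence of $H_1,H_2,H_3,\ldots$}\label{independence}

\begin{thm}\label{main}
There are a finite-state hidden Markov process $Y\in\cE$ over six letters and a constant $C_*$ with the following property. For every real sequence $(\epl_k)_{k\ge1}$ with $|\epl_k|\le e^{-C_*k}$, there is $\hat Y\in\cE$ over the same alphabet such that
$$
H_k(\hat Y)=H_k(Y)+\epl_k\qquad\text{for all integers }k\ge1.
$$
In particular, the Shannon entropy rates of the processes in $\cE$ that share $H_2,H_3,\ldots$ with $Y$ cover a neighbourhood of $H(Y)$.
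\end{thm}

\begin{proof}
Fix an integer $k_0\ge200^3$ so large that Lemma~\ref{linear} and Proposition~\ref{selector} apply from order $k_0$ on, and that $t_{j+1}\le2R^3t_{j-2}$ whenever $t_{j-1}>k_0$. We then take $K$ sufficiently large.

For an integer $k\ge k_0$, choose $j$ with $t_{j-2}\le k<t_{j-1}$, put $N=2R^3k$, and define
$$
f_k(u,t)=B_k(t)\,G_j(u,t)^K,\qquad B_k(t)=(-1)^{k-1}\prod_{1\le m\le N,\ m\ne k}\frac{m-t}{m+t}.
$$
Then $f_k\in\cB$, and
$$
B_k(k)=\frac{2\,k!\,k!\,(N-k)!}{(N+k)!}\ge3^{-(N+k)}\ge e^{-Kk/200}.
$$
By Proposition~\ref{selector}, at critical pairs we have
\begin{equation}\label{peak}
f_k(u,k)\ge e^{-0.01Kk},\qquad|f_k(u,m)|\le e^{-Km}\quad\text{for integers }m\ge k_0,\ m\ne k.
\end{equation}
Indeed, $B_k(m)=0$ if $m\le N$, and (B) applies if $m>N$.

Put $E=e^{-Kk_0}$ and $f_*=\frac{t-k_0}{t+k_0}f_{k_0}$. For parameters $y_*,y_{k_0},y_{k_0+1},\ldots\in[-1,1]$, let
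$$
f=y_*E^{0.1}f_*+\sum_{k\ge k_0}y_ke^{-Kk/2}f_k,\qquad F=P_f-P_0.
$$
The absolute values of the coefficients sum to at most $1$, so $f\in\cB$. The function $f$, and with it $\phi_f$, depends continuously on $y$ in the supremum norm. Hence each $F(t)$ is continuous in $y$. So is $F'(k_0)$, since pressure functions are convex and differentiable.

We now check the sign conditions of Lemma~\ref{miranda}. For an integer $m\ge k_0$, (\ref{peak}) and $f_*(u,k_0)=0$ give
$$
f(u_f(m),m)=y_me^{-Km/2}f_m(u_f(m),m)+O(e^{-Km}).
$$
Lemma~\ref{linear} then shows that $|F(k_0)|\le CE^{1.49}$ for all $y$, and that
\begin{equation}\label{sign1}
y_mF(m)\ge e^{-2Km}\qquad\text{if }y_m=\pm1.
\end{equation}

Next let $y_*=\pm1$ and $t=k_0+E^{0.3}$. For large $K$, this $t$ lies in the same interval $[t_{j-2},t_{j-1}]$ as $k_0$, and $B_{k_0}(t)\ge B_{k_0}(k_0)/2$. By (A), we have $\kappa E^{0.1}f_*(u_f(t),t)\ge E^{0.42}$. The other terms of $f$ total at most $2E^{0.5}$ in modulus. Lemma~\ref{linear} thus gives $y_*F(t)\ge E^{1.44}$. On the other hand, by Lemma~\ref{second},
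$$
E^{0.3}F'(k_0)=F(t)-F(k_0)+O(K^3E^{1.6}).
$$
It follows that
\begin{equation}\label{sign2}
y_*F'(k_0)\ge E^2\qquad\text{if }y_*=\pm1.
\end{equation}

By (\ref{sign1}), (\ref{sign2}) and Lemma~\ref{miranda}, we can prescribe simultaneously any value of $F'(k_0)$ in $[-E^2,E^2]$ and any values of $F(m)$ in $[-e^{-2Km},e^{-2Km}]$, $m\ge k_0$. Take $C_*=2Kk_0+1$ and prescribe
$$
F'(k_0)=-\epl_1/k_0,\qquad F(kk_0)=(1-k)\epl_k\quad(k\ge1),
$$
with $F(m)=0$ at the remaining integers. Let $Y$ and $\hat Y$ be the equilibrium states of $k_0\phi_0$ and $k_0\phi_f$. The process $Y$ is hidden Markov by Lemma~\ref{hmm}. Since $F(k_0)=0$, (\ref{dictionary}) gives $H_k(\hat Y)-H_k(Y)=\epl_k$ for every $k\ge1$.
\end{proof}

\begin{rem}
We do not claim that $\hat Y$ is a hidden Markov process. Question~\ref{question} remains open when both processes are hidden Markov and neither has ground states of finite type.
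\end{rem}

\section{Products of Random Matrices}\label{random}

For independent and identically distributed matrices $M_1,M_2,\ldots$, the moment exponents and the Lyapunov exponent are
$$
\Lambda(t)=\lim_{n\to\infty}\frac1n\log\mathbb E\|M_n\cdots M_1\|^t,\qquad\lambda=\lim_{n\to\infty}\frac1n\mathbb E\log\|M_n\cdots M_1\|.
$$
If the entries are positive, then $e^{\Lambda(k)}$ is the spectral radius of $\mathbb EM_1^{\otimes k}$ for every positive integer $k$, as in (\ref{tensor}). The replica method seeks $\lambda=\Lambda'(0)$ from these numbers. For bounded positive scalars they determine the law, and hence $\lambda$. For matrices they do not even give a lower bound on $\lambda$.

\begin{thm}\label{matrices}
There is a constant $A>0$ with the following property. For every $\gamma\le-4A-8$ there is a probability law, supported on a compact set of positive definite $3\times3$ matrices with positive entries, such that
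$$
\Lambda(k)=-2A\sqrt k\quad\text{for all integers }k\ge1,\qquad\lambda=\gamma.
$$
\end{thm}

\begin{proof}
Fix a closed spherical cap in the open positive octant, and choose in it unit vectors $v_0,v_1,\ldots$ with $|v_i-v_j|\ge c|i-j|^{-0.55}$ for $i\ne j$. This can be done one vector at a time, because the area excluded at each step is $O(c^2\sum_nn^{-1.1})$. Put $N_j=(I+v_jv_j^T)/2$, which has norm $1$.

The off-diagonal block of a positive semidefinite block matrix has at most half the norm of that matrix. Applying this to the Gram matrix of the block row $(N_i^{1/2},N_j^{1/2})$ gives
\begin{equation}\label{angle}
\|N_i^{1/2}N_j^{1/2}\|\le\tfrac12\|N_i+N_j\|=1-\tfrac18|v_i-v_j|^2.
\end{equation}

Let $M_1=r_jN_j$ with probability $p_j$. For $j\ge1$ we take
$$
r_j=e^{-A/\sqrt j},\qquad p_j=\exp\big(-A\sqrt j+y_j/j^2\big),\qquad y_j\in[-1,1].
$$
We take $p_0=1-\sum_{j\ge1}p_j$, which is at least $1/2$ for large $A$, and we let $\log r_0$ range over $[3\gamma,\gamma/2]$. Fix $k\ge1$ and put $a_j=p_jr_j^k$, so that $e^{\Lambda(k)}=\|\sum_ja_jN_j^{\otimes k}\|$. We claim that for large $A$, uniformly in all parameters,
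\begin{equation}\label{dominant}
a_k\le e^{\Lambda(k)}\le a_k(1+k^{-2}).
\end{equation}

The lower bound is clear. Also $a_0\le e^{-(2A+4)k}\le a_k/(2k^2)$. For $j\ge1$ with $j\ne k$, we have
$$
d(j,k)\triangleq\frac{(\sqrt j-\sqrt k)^2}{\sqrt j}\ge\frac{(j-k)^2}{4\max(j,k)^{3/2}}\ge\frac{j^{-2}+k^{-2}}{24}.
$$
Hence $a_j/a_k\le e^{-Ad(j,k)/2}$ if $A\ge48$.

If $|j-k|>k^{4/5}$, then $d(j,k)\ge c\max(j,k)^{1/10}$, so these terms sum to $o(k^{-2})a_k$. For the remaining $j\ge1$, put $B_j=\sqrt{a_j}(N_j^{1/2})^{\otimes k}$. Passing to the block Gram matrix and using (\ref{angle}), we get
$$
\Big\|\sum_jB_j^2\Big\|\le\max_i\sum_j\|B_iB_j\|\le a_k\big(1+2ke^{-ck^{0.12}}\big).
$$
This proves (\ref{dominant}) for all $k$ above a threshold that does not depend on $A\ge48$. For each of the finitely many other $k$, the sum $\sum_{j\ge1,\,j\ne k}e^{-Ad(j,k)/2}$ tends to $0$ as $A\to\infty$. The claim follows.

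By (\ref{dominant}),
$$
y_k\le k^2\big(\Lambda(k)+2A\sqrt k\big)\le y_k+1.
$$
The singular values of $N_j$ lie in $[1/2,1]$, so
$$
p_0\log r_0-A-1\le\lambda\le p_0\log r_0.
$$
Thus $\lambda\le\gamma$ when $\log r_0=3\gamma$, and $\lambda\ge\gamma$ when $\log r_0=\gamma/2$.

Each $\Lambda(k)$ is continuous in the parameters. So is $\lambda$: the entries of the $N_j$ are bounded below, so norms of products are multiplicative up to a constant, and the limit defining $\lambda$ is uniform. After rescaling $\log r_0$ to $[-1,1]$, Lemma~\ref{miranda} gives parameters at which $\lambda=\gamma$ and $\Lambda(k)=-2A\sqrt k$ for all $k$.
\end{proof}

\begin{rem}
The laws in Theorem~\ref{matrices} have infinite support. The finitely supported case and the case of $2\times2$ matrices are not settled here.
\end{rem}

\end{document}
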